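\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\actson}{\curvearrowright}
\newcommand{\FK}{\det\nolimits^{+}_{L(\Gamma)}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Periodized Gaussians and Sofic Entropy]{Periodized Gaussians, Fuglede-Kadison Determinants and Sofic Entropy}
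\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayes's theorem on the algebraic action $\Gamma\actson X_f$ defined by a matrix $f\in M_{m,n}(\ZZ(\Gamma))$ over a sofic group. The topological entropy is finite exactly when $f$ is injective on $\ell^2(\Gamma)^{\oplus n}$. In that case it is at most the logarithm of the Fuglede-Kadison determinant of $f$, and for $m=n$ both the topological entropy and the entropy of Haar measure attain this bound. We read off the upper and the lower bound from one identity, which expresses that a sum of independent Gaussians is Gaussian. The proof uses no ergodicity theorem, ultraproduct or mean dimension, and it does not distinguish between amenable and nonamenable groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give an elementary proof of the determinant formula for the sofic entropy of algebraic actions. Fix a countable group $\Gamma$ and a matrix $f\in M_{m,n}(\ZZ(\Gamma))$. The Pontryagin dual $X_f$ of the left module $\ZZ(\Gamma)^{\oplus n}/\ZZ(\Gamma)^{\oplus m}f$ is a compact group on which $\Gamma$ acts by automorphisms, preserving the Haar probability measure $m_{X_f}$. Left multiplication by the same matrix is an operator $\lambda(f)\colon\ell^2(\Gamma)^{\oplus n}\to\ell^2(\Gamma)^{\oplus m}$, which has a positive Fuglede-Kadison determinant $\FK(f)$.

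For a nonzero $f\in\ZZ(\ZZ^k)$, Lind-Schmidt-Ward \cite{LSW} identified the entropy of $X_f$ with the logarithmic Mahler measure of $f$. Deninger \cite{Den} proposed the Fuglede-Kadison determinant as the replacement for the Mahler measure over noncommutative groups. After work of Deninger-Schmidt \cite{DS} and Li \cite{Li}, the formula was established for all amenable groups by Li-Thom \cite{LT}. For a group with a sofic approximation $\Sigma$, Bowen \cite{Bow} and Kerr-Li \cite{KL1} introduced the measure-theoretic entropy $h_{\Sigma,\mu}$ and the topological entropy $h_\Sigma$. The formula was proved for residually finite groups and special $f$ in \cite{BowAlg,KL1,BL}, and then in general by Hayes.

\begin{theorem}[Hayes, Theorem 1.1 in \cite{H}]\label{T:main}
Let $\Sigma$ be a sofic approximation of a countable group $\Gamma$, and let $f\in M_{m,n}(\ZZ(\Gamma))$.

(i): $h_\Sigma(X_f,\Gamma)<\infty$ if and only if $\lambda(f)$ is injective.

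(ii): For injective $\lambda(f)$ and $m=n$,
\[h_{\Sigma,m_{X_f}}(X_f,\Gamma)=h_\Sigma(X_f,\Gamma)=\log\FK(f).\]

(iii): For injective $\lambda(f)$ and $m\ne n$,
\[h_{\Sigma,m_{X_f}}(X_f,\Gamma)\le h_\Sigma(X_f,\Gamma)\le\log\FK(f).\]
\end{theorem}

A sofic approximation turns $f$ into a sequence of finite integer matrices $T$. The difficulty is that their normalized determinants need not converge to $\FK(f)$. Hayes suspected this, and Kammeyer \cite{Kam} has recently given an example over the Heisenberg group. Hayes's solution was to count the points of a torus that $T$ sends close to zero. For $m=n$ he splits this approximate kernel into a finite group and an ellipsoid, and controls the overlaps by counting lattice points. Part (iii) takes a further argument with tracial ultraproducts. For Haar measure he estimates oscillatory integrals over high-dimensional balls and proves a concentration lemma, which he applies through the ergodicity theorem of Li-Peterson-Schmidt \cite{LPS}. That step is for nonamenable groups, and the amenable case is taken from \cite{LT}. Part (i) uses the computation of metric mean dimension in \cite{Hmd}.

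The closest later work is also due to Hayes. In \cite{Hlde} he derived the equality of the two entropies from local and doubly empirical convergence to Haar measure. In \cite{Hmm} he greatly simplified the proof of this equality for principal actions, by means of a max-min theorem for weak containment in Bernoulli shifts. These results compare the two entropies, and their common value still has to be computed.

Here is our argument in outline. Delete redundant rows of $T$ to obtain an $R\times N$ matrix $S$ of rank $R$. Let $\mu_t$ be the law of a point $x\in\TT^N$ chosen uniformly subject to $Sx$ being a Gaussian error of size $t$. Replace the indicator function of a small ball by a periodized Gaussian $\theta_{s^2}$ of width $s$. The mass of this smoothed ball can be computed exactly:
\[\int\theta_{s^2}(x-y)\,d\mu_t(y)=\frac{\theta_Q(Sx)}{D},\qquad Q=t^2+s^2SS^*,\qquad D=s^{-N}(\det Q)^{1/2}.\]
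Up to small exponential factors, $\theta_Q(Sx)$ is at least $1$ on the approximate kernel and at most $1$ everywhere. The first fact says that a separated subset of the approximate kernel has at most about $D$ points. The second says that it takes at least about $D$ balls to cover half of the mass of $\mu_t$. The term $t^2$ keeps the spectrum of $Q$ away from zero, so weak$^*$ convergence of spectral measures is enough to handle $D$. Finally, the Fourier coefficients of $\mu_t$ are explicit, and for $m=n$ a second moment computation shows that a typical point models Haar measure. Beyond textbook analysis, we quote only the fact that sofic entropy is well defined.

Several ingredients are borrowed, although we prove all that we use. The passage to approximate kernels, the removal of dependent rows and the use of characters to test convergence to Haar measure are in \cite{H}. Our Lemma \ref{L:pairs} is a two-point version of the Submodule Test of \cite[Section 5.1]{H}. Lemma \ref{L:spectral} is L\"uck's approximation argument \cite{Luck}, carried over to sofic groups by Elek-Szab\'o \cite{ES}. Theorem \ref{T:infinite} is a direct form of the dimension count behind \cite{Hmd}. Producing microstates at random and checking them by a variance estimate goes back to \cite{Bow}, and \cite{BowAlg} uses random microstates for algebraic actions. Periodized Gaussians are a standard substitute for balls in the geometry of numbers \cite{Ban,MR}, and when $S$ is a discrete gradient our density is that of the Villain model \cite{Vil}. The contribution of this paper is to use the measures $\mu_t$ and the identity above to compute entropy.

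\section{Preliminaries}

\subsection{Notation and Terminology}

Write $[d]=\{1,\dots,d\}$, $\TT=\RR/\ZZ$, and $\chi(z)=\exp(2\pi\sqrt{-1}\,z)$ for $z\in\TT$. The Euclidean norm $|u|$ on $\RR^k$ is not normalized. A point $y\in\TT^k$ is a coset of $\ZZ^k$, and $|y|=\min\{|u|:u\in y\}$. An integer matrix $A$ induces a homomorphism of tori with $|Ay|\le\|A\|\,|y|$, where $\|A\|$ is the operator norm. Tori carry their Haar probability measures. A set is \emph{$\eps$-separated} if distinct points of it are at distance greater than $\eps$. Any set is covered by the closed $\eps$-balls about the points of a maximal $\eps$-separated subset.

Throughout we fix $f=\sum_g f_g\,g$ with $f_g\in M_{m,n}(\ZZ)$, and we put
\[C=1+\sum_g\|f_g\|.\]
An element of $\ZZ(\Gamma)^{\oplus n}$ is written $\alpha=\sum_g\alpha_g\,g$ with row vectors $\alpha_g\in\ZZ^n$. The pairing $\ip{\alpha,y}=\sum_g\alpha_g\,y(g)$ identifies the dual of $\ZZ(\Gamma)^{\oplus n}$ with $Y=(\TT^n)^\Gamma$, where $(gy)(h)=y(g^{-1}h)$. Then $X_f$ is the annihilator of $\ZZ(\Gamma)^{\oplus m}f$, that is,
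\begin{equation}\label{E:Xf}
X_f=\Big\{y\in Y:\sum_g f_g\,y(hg)=0\text{ for all }h\in\Gamma\Big\}.
\end{equation}

\subsection{Sofic Approximations and Spectral Measures}

\begin{definition}
A \emph{sofic approximation} is a sequence $\Sigma$ of maps $\sigma_i\colon\Gamma\to\Sym(d_i)$ with $d_i\to\infty$ and the following properties. For fixed $g,h\in\Gamma$, most $j\in[d_i]$ satisfy $\sigma_i(g)\sigma_i(h)j=\sigma_i(gh)j$. For fixed $g\ne h$, most $j$ satisfy $\sigma_i(g)j\ne\sigma_i(h)j$. Here and below, \emph{most} means all but $o(d_i)$.
\end{definition}

We fix $\Sigma$ and usually suppress the index $i$. The permutation $\sigma(e)$ fixes most points. Replacing it by the identity leaves each microstate space of Definition \ref{D:entropy} unchanged for large $i$, so we assume that it is the identity. Put
\[jg=\sigma(g^{-1})j.\]
Each map $j\mapsto jg$ is a permutation of $[d]$, and for fixed $g,h$ we have $(jg)h=j(gh)$ for most $j$. Define an integer matrix $T\colon(\RR^n)^d\to(\RR^m)^d$ and integers $N,R$ by
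\[(Tx)(j)=\sum_g f_g\,x(jg),\qquad N=nd,\qquad R=\rank T.\]
Both $T$ and $\lambda(f)=\sum_g f_g\otimes\lambda(g)$ have norm at most $C-1$.

Let $\xi_1,\dots,\xi_n\in\ell^2(\Gamma)^{\oplus n}$ be the standard basis vectors supported at $e$. The spectral measure of $\lambda(f)^*\lambda(f)$ is the measure of mass $n$ on $[0,C^2]$ given by
\[\nu(B)=\sum_{l=1}^n\ip{1_B(\lambda(f)^*\lambda(f))\xi_l,\xi_l},\]
and by definition $\log\FK(f)=\frac12\int_{(0,\infty)}\log u\,d\nu(u)$. The projection onto $\ker\lambda(f)$ commutes with right translations, so $\lambda(f)$ is injective exactly when $\nu(\{0\})=0$. In that case monotone convergence gives
\begin{equation}\label{E:Delta}
\Delta(\eta):=\frac12\int\log(\eta^2+u)\,d\nu(u)\ \searrow\ \log\FK(f)\qquad\text{as }\eta\searrow0.
\end{equation}
Let $\nu_i$ give mass $1/d$ to each eigenvalue of $T^*T$, counted with multiplicity.

\begin{lemma}\label{L:spectral}
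We have $\nu_i\to\nu$ weak$^*$, and $(N-R)/d\to\nu(\{0\})$.
\end{lemma}

\begin{proof}
Write $T=\sum_g f_g\otimes U_g$ with $(U_gx)(j)=x(jg)$. The normalized trace of a word $U_{g_1}^{\pm1}\cdots U_{g_k}^{\pm1}$ is a proportion of fixed points. It tends to $1$ if $g_1^{\pm1}\cdots g_k^{\pm1}=e$ and to $0$ otherwise. So the moments of $\nu_i$ converge to those of $\nu$. All these measures live on $[0,C^2]$, and the first claim follows.

The product of the nonzero eigenvalues of $T^*T$ is, up to sign, a coefficient of its characteristic polynomial. It is therefore a positive integer, whence $\nu_i((0,\eta))\log(1/\eta)\le n\log C^2$ for $0<\eta<1$. By weak$^*$ convergence,
\[\limsup_i\nu_i(\{0\})\le\nu(\{0\})\le\liminf_i\nu_i([0,\eta))\le\liminf_i\nu_i(\{0\})+\frac{n\log C^2}{\log(1/\eta)}.\]
Let $\eta\to0$ and note that $\nu_i(\{0\})=(N-R)/d$.
\end{proof}

\section{The Main Reduction}

We first move the problem to the torus $\TT^N=(\TT^n)^d$, and then prove the identity that does the counting there.

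\subsection{From Microstates to Tori}

\begin{definition}\label{D:entropy}
Let $\Gamma$ act by homeomorphisms on a compact metrizable space $X$. Let $\rho$ be a continuous pseudometric with $\sup_g\rho(gy,gz)>0$ whenever $y\ne z$. For $\phi,\psi\colon[d]\to X$ put $\rho_2(\phi,\psi)^2=\frac1d\sum_j\rho(\phi(j),\psi(j))^2$. For finite $F\subseteq\Gamma$ and $\delta>0$, the space of \emph{microstates} is
\[\Map_i(X,F,\delta)=\{\phi\colon[d_i]\to X:\rho_2(\phi\circ\sigma_i(g),g\phi)<\delta\text{ for all }g\in F\}.\]
With $\sep_\eps$ denoting the largest size of an $\eps$-separated subset for $\rho_2$, the \emph{topological entropy} is
\[h_\Sigma(X,\Gamma)=\sup_{\eps>0}\,\inf_{F,\delta}\,\limsup_{i\to\infty}\frac1{d_i}\log\sep_\eps\Map_i(X,F,\delta).\]
The \emph{entropy} $h_{\Sigma,\mu}(X,\Gamma)$ of an invariant $\mu\in\Prob(X)$ is given by the same formula with two changes. One keeps only those $\phi$ whose empirical measure $P_\phi=\frac1d\sum_j\delta_{\phi(j)}$ lies in a given weak$^*$ open neighborhood $\mathcal O$ of $\mu$, and the infimum also runs over $\mathcal O$.
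\end{definition}

Kerr-Li proved that neither quantity depends on $\rho$, and that $h_{\Sigma,\mu}(X,\Gamma)$ is invariant under isomorphism of measure-preserving actions (see \cite{KL1} and \cite[Sections 2 and 3]{KL2}). The inequality $h_{\Sigma,\mu}\le h_\Sigma$ is immediate from the definition.

On $Y$ and on $X_f$ we use $\rho(y,z)=|y(e)-z(e)|$. To $\phi\colon[d]\to Y$ we attach a point $\bar\phi\in\TT^N$, and to $x\in\TT^N$ we attach a map $\phi_x\colon[d]\to Y$, by
\[\bar\phi(j)=\phi(j)(e),\qquad\phi_x(j)(g)=x(jg).\]
Then $\overline{\phi_x}=x$ and $\rho_2(\phi,\psi)=|\bar\phi-\bar\psi|/\sqrt d$.

\begin{lemma}\label{L:reduction}
Let $F\subseteq\Gamma$ be finite and let $\delta>0$.

(a): If $F\supseteq(\supp f)^{-1}$ and $\phi\in\Map_i(X_f,F,\delta)$, then $|T\bar\phi|\le C\delta\sqrt d$.

(b): For every $x\in\TT^N$ we have $\phi_x\in\Map_i(Y,F,\delta)$.

(c): For large $i$, every $x\in\TT^N$ with $Tx=0$ satisfies $|x-\bar\psi|\le\delta\sqrt d$ for some $\psi\in\Map_i(X_f,F,\delta)$.
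\end{lemma}

\begin{proof}
(a): By \eqref{E:Xf}, $(T\bar\phi)(j)=\sum_g f_g\big(\bar\phi(jg)-\phi(j)(g)\big)$. The microstate condition for $g^{-1}$ says that $\sum_j|\bar\phi(jg)-\phi(j)(g)|^2<\delta^2d$. Apply the triangle inequality.

(b): Both $\phi_x(\sigma(g)j)$ and $g\phi_x(j)$ take the value $x(\sigma(g)j)$ at $e$. So $\rho_2(\phi_x\circ\sigma(g),g\phi_x)=0$.

(c): We may assume that $e\in F$. By compactness there is a finite $H\subseteq\Gamma$ with the following property: if $y\in Y$ satisfies the equations in \eqref{E:Xf} for $h\in H$, then some $z\in X_f$ has $\rho(gy,gz)<\delta/3$ for all $g\in F$. Most $j$ satisfy $j(hg)=(jh)g$ for all $h\in H$ and $g\in\supp f$. For these $j$,
\[\sum_g f_g\,\phi_x(j)(hg)=(Tx)(jh)=0\qquad(h\in H),\]
and we let $\psi(j)$ be a point $z$ as above for $y=\phi_x(j)$. For the other $j$ put $\psi(j)=0$. The exceptional set does not depend on $x$, so for large $i$ we have $\rho_2(g\psi,g\phi_x)<\delta/2$ for all such $x$ and all $g\in F$. Taking $g=e$ bounds $|x-\bar\psi|$. By the proof of (b),
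\[\rho_2(\psi\circ\sigma(g),g\psi)\le\rho_2(\psi,\phi_x)+\rho_2(g\phi_x,g\psi)<\delta\qquad(g\in F).\qedhere\]
\end{proof}

\subsection{The Gaussian Identity}

For a positive definite real $k\times k$ matrix $Q$ and $y\in\TT^k$, set
\[\theta_Q(y)=\sum_{u\in y}\exp(-\pi\ip{Q^{-1}u,u}),\qquad p_Q=(\det Q)^{-1/2}\,\theta_Q.\]
Thus $p_Q$ is the density of the reduction modulo $\ZZ^k$ of a centered Gaussian vector with covariance $Q/2\pi$. A scalar in place of $Q$ stands for that multiple of the identity. If $a,b>0$ and $a^2\le Q\le b^2$, then
\begin{equation}\label{E:theta}
\exp\Big(-\frac{\pi|y|^2}{a^2}\Big)\le\theta_Q(y)\le\exp\Big(2bk-\frac{\pi|y|^2}{2b^2}\Big).
\end{equation}
For the lower bound, keep only a shortest $u\in y$. For the upper bound, each term is at most $\exp(-\pi|y|^2/2b^2)\exp(-\pi|u|^2/2b^2)$, and the sum of the second factors is a product of $k$ one-dimensional sums. The sum of a nonnegative unimodal function over a coset of $\ZZ$ is at most its maximum plus its integral, which here is $1+\sqrt2\,b\le\exp(2b)$.

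Let $S$ be a matrix formed by $R$ linearly independent rows of $T$. (Wherever $S$ is used, $R\ge1$ for large $i$.) The homomorphism $S\colon\TT^N\to\TT^R$ is onto, so it preserves Haar measure. Hence for $t>0$
\[d\mu_t(x)=p_{t^2}(Sx)\,dx\]
is a probability measure on $\TT^N$. For $0<t\le s$ put
\[Q=t^2+s^2SS^*,\qquad D=s^{-N}(\det Q)^{1/2}.\]
Since $\|S\|\le C-1$, we have $t^2\le Q\le(Cs)^2$.

\begin{proposition}[The Gaussian Identity]\label{P:identity}
For every $x\in\TT^N$,
\[\int\theta_{s^2}(x-y)\,d\mu_t(y)=\frac{\theta_Q(Sx)}{D}.\]
In particular,
\begin{equation}\label{E:key}
\exp(-\pi|Sx|^2/t^2)\ \le\ D\int\theta_{s^2}(x-y)\,d\mu_t(y)\ \le\ \exp(2CsN).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z\in\RR^N$ and $W\in\RR^R$ be independent centered Gaussian vectors with covariances $s^2/2\pi$ and $t^2/2\pi$. Then $SZ+W$ is centered Gaussian with covariance $Q/2\pi$. Computing its density modulo $\ZZ^R$ by conditioning on $Z$ modulo $\ZZ^N$ gives
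\[p_Q(w)=\int_{\TT^N}p_{s^2}(z)\,p_{t^2}(w-Sz)\,dz.\]
This holds for every $w\in\TT^R$, as both sides are continuous. Take $w=Sx$, substitute $z=x-y$ and multiply by $s^N$ to get the identity. Then \eqref{E:key} follows from \eqref{E:theta} and $R\le N$.
\end{proof}

\begin{lemma}\label{L:D}
Suppose that $\lambda(f)$ is injective, and fix $0<t\le s$. Then $\limsup_i\frac1d\log D\le\Delta(t/s)$. If $m=n$, then $\frac1d\log D\to\Delta(t/s)$.
\end{lemma}

\begin{proof}
The eigenvalues of $S^*S$ are those of $SS^*$ together with $N-R$ zeros, so
\[D=t^{R-N}\det\big((t/s)^2+S^*S\big)^{1/2}.\]
By Lemma \ref{L:spectral}, $N-R=o(d)$ and $\frac1{2d}\log\det((t/s)^2+T^*T)\to\Delta(t/s)$. The first claim follows because $S^*S\le T^*T$. If $m=n$, only $N-R$ rows were deleted, so $T^*T-S^*S$ has rank $o(d)$. For fixed $k$ the matrix $(T^*T)^k-(S^*S)^k$ then has rank $o(d)$ and bounded norm, hence trace $o(d)$. So the eigenvalue distributions of $S^*S$ also converge to $\nu$, which gives the second claim.
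\end{proof}

\section{Periodized Gaussians and Topological Entropy}

\subsection{The Upper Bound When $\lambda(f)$ Is Injective}

We sum the left inequality of \eqref{E:key} over a separated set. The shape of $f$ plays no role.

\begin{theorem}\label{T:upper}
If $\lambda(f)$ is injective, then $h_\Sigma(X_f,\Gamma)\le\log\FK(f)$.
\end{theorem}

\begin{proof}
Fix $\eps>0$ and partition $\TT^n$ into finitely many sets of diameter at most $\eps$, say $c$ of them. Take $s>0$ so small that $c\le\exp(\pi\eps^2/8s^2)$. Let $0<t\le s$, $\delta>0$ and $F=(\supp f)^{-1}$.

By Lemma \ref{L:reduction}(a), a largest $\eps$-separated subset of $\Map_i(X_f,F,\delta)$ gives an $\eps\sqrt d$-separated set $E\subseteq\TT^N$ of the same size, with $|Sx|\le|Tx|\le C\delta\sqrt d$ for $x\in E$. Each cell of the product partition of $(\TT^n)^d$ contains at most one point of $E$, so $\#E\le c^d$. For any $y\in\TT^N$, at most one $x\in E$ has $|x-y|\le\eps\sqrt d/2$. Thus \eqref{E:theta} and the choice of $s$ give
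\[\sum_{x\in E}\theta_{s^2}(x-y)\le\exp(2sN)\big(1+c^d\exp(-\pi\eps^2d/8s^2)\big)\le2\exp(2sN).\]
Integrating against $\mu_t$ and using \eqref{E:key}, we get
\[\#E\cdot\exp(-\pi C^2\delta^2d/t^2)\le2D\exp(2sN).\]
By Lemma \ref{L:D},
\[\limsup_{i\to\infty}\frac1d\log\sep_\eps\Map_i(X_f,F,\delta)\le\Delta(t/s)+2ns+\frac{\pi C^2\delta^2}{t^2}.\]
Let $\delta\to0$, then $t\to0$ using \eqref{E:Delta}, and then $s\to0$. The resulting bound $\log\FK(f)$ holds for every $\eps$.
\end{proof}

\subsection{Infinite Entropy When $\lambda(f)$ Is Not Injective}

\begin{theorem}\label{T:infinite}
If $\lambda(f)$ is not injective, then $h_\Sigma(X_f,\Gamma)=\infty$.
\end{theorem}

\begin{proof}
The kernel of $T$ in $\RR^N$ has dimension $k=N-R$, so the projection to some $k$ coordinates maps it onto $\RR^k$. The same projection maps $K=\{x\in\TT^N:Tx=0\}$ onto $\TT^k$. Fix $\eps>0$, put $a=3\eps$, and let $E$ be a maximal $a\sqrt d$-separated subset of $K$. Then $\#E$ balls of radius $a\sqrt d$ cover $\TT^k$. The function $\theta_{a^2}$ on $\TT^k$ has integral $a^k$ and is at least $\exp(-\pi d)$ on the ball of this radius about $0$. Each ball therefore has measure at most $a^k\exp(\pi d)$, and
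\[\#E\ge a^{-k}\exp(-\pi d).\]
For any $F$, any $\delta\le\eps$ and large $i$, Lemma \ref{L:reduction}(c) turns $E$ into an $\eps$-separated subset of $\Map_i(X_f,F,\delta)$ of the same size. By Lemma \ref{L:spectral},
\[h_\Sigma(X_f,\Gamma)\ge\nu(\{0\})\log\frac1{3\eps}-\pi.\]
Since $\nu(\{0\})>0$, the right side tends to infinity as $\eps\to0$.
\end{proof}

\section{Periodized Gaussians and Measure-Theoretic Entropy}

We now show that for small $t$ a $\mu_t$-typical point is a microstate for Haar measure. The right inequality of \eqref{E:key} will then count such microstates.

\subsection{Convergence to Haar Measure}

Characters of $\TT^N$ have the form $x\mapsto\chi(ax)$ for row vectors $a\in\ZZ^N$. The formula for the characteristic function of a Gaussian gives the absolutely convergent Fourier series
\[p_{t^2}(Sx)=\sum_{r\in\ZZ^R}\exp(-\pi t^2|r|^2)\,\chi(rSx).\]
The map $r\mapsto rS$ is injective, so
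\begin{equation}\label{E:fourier}
\widehat\mu_t(a):=\int\chi(ax)\,d\mu_t(x)=
\begin{cases}\exp(-\pi t^2|r|^2)&\text{if }a=rS\text{ with }r\in\ZZ^R,\\ 0&\text{if there is no such }r.\end{cases}
\end{equation}
We regard $r\in\ZZ^R$ as a vector in $(\ZZ^m)^d$ that vanishes at the deleted rows, so that $rS=rT$.

For $\alpha\in\ZZ(\Gamma)^{\oplus n}$ and $j\in[d]$, define the copy $\alpha^j\in(\ZZ^n)^d$ of $\alpha$ placed at $j$ by
\[\alpha^j(v)=\sum_{g:\,jg=v}\alpha_g,\qquad\text{so that}\qquad\alpha^jx=\sum_g\alpha_g\,x(jg)=\ip{\alpha,\phi_x(j)}.\]
We use the same notation for elements of $\ZZ(\Gamma)^{\oplus m}$.

\begin{lemma}[The Two-Point Submodule Test]\label{L:pairs}
Let $\alpha\in\ZZ(\Gamma)^{\oplus n}\setminus\ZZ(\Gamma)^{\oplus m}f$ and $b>0$. For all but $o(d^2)$ pairs $(j,j')$, the equation $rT=\alpha^j-\alpha^{j'}$ has no solution $r\in(\ZZ^m)^d$ with $|r|\le b$.
\end{lemma}

\begin{proof}
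The set $\mathcal B=\{\beta\in(\ZZ^m)^\Gamma:\sum_g|\beta_g|^2\le b^2\}$ is compact in the product topology. Its elements have integer entries and so are finitely supported. By hypothesis, no $\beta\in\mathcal B$ satisfies all the equations
\begin{equation}\label{E:local}
\sum_g\beta_{hg^{-1}}f_g=\alpha_h\qquad(h\in\Gamma).
\end{equation}
Each equation defines a closed set. So there is a finite $H\subseteq\Gamma$ such that no $\beta\in\mathcal B$ satisfies \eqref{E:local} for all $h\in H$.

Put $K=H\cup H(\supp f)^{-1}\cup\supp\alpha$. For most $j$, the map $g\mapsto jg$ is injective on $K$, and $(j(hg^{-1}))g=jh$ for all $h\in H$ and $g\in\supp f$. For each $j$, all but at most $(\#K)^2$ values of $j'$ have $jK\cap j'K=\varnothing$. Suppose that a pair with these properties admits a solution $r$. Define $\beta_g=r(jg)$ for $g\in K$ and $\beta_g=0$ otherwise. Then $\beta\in\mathcal B$ by injectivity. For $h\in H$ and $g\in\supp f$, the unique $v\in[d]$ with $vg=jh$ is $j(hg^{-1})$. Hence for $h\in H$,
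\[\sum_g\beta_{hg^{-1}}f_g=\sum_{(v,g):\,vg=jh}r(v)f_g=(rT)(jh)=\alpha^j(jh)-\alpha^{j'}(jh)=\alpha_h.\]
This contradicts the choice of $H$.
\end{proof}

\begin{proposition}\label{P:haar}
Suppose that $R=md-o(d)$, and let $\mathcal O$ be a weak$^*$ open neighborhood of $m_{X_f}$ in $\Prob(Y)$. Then
\[\lim_{t\to0}\,\liminf_{i\to\infty}\,\mu_t(\{x:P_{\phi_x}\in\mathcal O\})=1.\]
\end{proposition}

\begin{proof}
The Fourier coefficient of $P_{\phi_x}$ at $\alpha\in\ZZ(\Gamma)^{\oplus n}$ is
\[A_\alpha(x)=\frac1d\sum_j\chi(\alpha^jx).\]
That of $m_{X_f}$ is $c_\alpha=1$ if $\alpha\in\ZZ(\Gamma)^{\oplus m}f$, and $c_\alpha=0$ otherwise. Characters span a dense subspace of $C(Y)$, so $\mathcal O$ contains a neighborhood of $m_{X_f}$ defined by finitely many Fourier coefficients. By Chebyshev's inequality it suffices to show, for each $\alpha$, that
\[\lim_{t\to0}\,\limsup_{i\to\infty}\int|A_\alpha-c_\alpha|^2\,d\mu_t=0.\]

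Suppose first that $\alpha\notin\ZZ(\Gamma)^{\oplus m}f$. For every $b>0$, Lemma \ref{L:pairs} and \eqref{E:fourier} give
\[\int|A_\alpha|^2\,d\mu_t=\frac1{d^2}\sum_{j,j'}\widehat\mu_t(\alpha^j-\alpha^{j'})\le\exp(-\pi t^2b^2)+o(1).\]
As $b$ is arbitrary, the integral tends to $0$ for each fixed $t$.

Now suppose that $\alpha=\beta f$, and put $b=\sum_h|\beta_h|$, so that $|\beta^j|\le b$. We have
\[\alpha^jx=\sum_{h,g}\beta_hf_g\,x(j(hg)),\qquad\beta^jTx=\sum_{h,g}\beta_hf_g\,x((jh)g),\]
so $\alpha^j=\beta^jT$ for most $j$. Only $o(d)$ rows were deleted and each map $j\mapsto jh$ is a permutation, so for most $j$ the vector $\beta^j$ vanishes at all deleted rows. By \eqref{E:fourier}, $\widehat\mu_t(\alpha^j)\ge\exp(-\pi t^2b^2)$ for most $j$. Since $|A_\alpha|\le1$,
\[\int|A_\alpha-1|^2\,d\mu_t\le2-2\Rea\int A_\alpha\,d\mu_t\le2\pi t^2b^2+o(1).\qedhere\]
\end{proof}

\subsection{The Main Result}

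\begin{theorem}\label{T:lower}
If $m=n$ and $\lambda(f)$ is injective, then $h_{\Sigma,m_{X_f}}(X_f,\Gamma)\ge\log\FK(f)$.
\end{theorem}

\begin{proof}
The actions on $(X_f,m_{X_f})$ and $(Y,m_{X_f})$ are isomorphic, so we may count microstates with values in $Y$. Fix $s>0$ and put $\eps=s^2$. Let $F,\delta,\mathcal O$ be given. By Lemma \ref{L:spectral} we have $R=md-o(d)$. Proposition \ref{P:haar} therefore provides $t\in(0,s]$ such that $G=\{x:P_{\phi_x}\in\mathcal O\}$ has $\mu_t(G)\ge1/2$ for all large $i$.

Let $E$ be a maximal $\eps\sqrt d$-separated subset of $G$. If $|x-y|\le\eps\sqrt d$, then $\theta_{s^2}(x-y)\ge\exp(-\pi s^2d)$ by \eqref{E:theta}. So by \eqref{E:key}, every closed ball of radius $\eps\sqrt d$ has $\mu_t$-measure at most $D^{-1}\exp(2CsN+\pi s^2d)$. The balls about the points of $E$ cover $G$, and thus
\begin{equation}\label{E:count}
\#E\ge\tfrac12D\exp(-2CsN-\pi s^2d).
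\end{equation}
By Lemma \ref{L:reduction}(b), the maps $\phi_x$ with $x\in E$ form an $\eps$-separated subset of $\Map_i(Y,F,\delta)$, and their empirical measures lie in $\mathcal O$. By Lemma \ref{L:D} and \eqref{E:Delta}, $\frac1d\log D\to\Delta(t/s)\ge\log\FK(f)$. This last bound does not depend on $t$, so we may take the infimum over $F,\delta,\mathcal O$ to get
\[h_{\Sigma,m_{X_f}}(X_f,\Gamma)\ge\log\FK(f)-2Cns-\pi s^2.\]
Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\log\FK(f)\le n\log C$, part (i) follows from Theorems \ref{T:upper} and \ref{T:infinite}. Theorem \ref{T:upper} and the inequality $h_{\Sigma,m_{X_f}}\le h_\Sigma$ give (iii). Together with Theorem \ref{T:lower}, they give (ii).
\end{proof}

\section{An Application of the Method}

The same count yields a companion result, which is proved for nonamenable groups in \cite[Section 5.2]{H}.

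\begin{cor}
If $\lambda(f)$ has dense image and a nonzero kernel, then $h_{\Sigma,m_{X_f}}(X_f,\Gamma)=\infty$.
\end{cor}

\begin{proof}
The operator $\lambda(f)^*$ is injective. The proof of Lemma \ref{L:spectral}, applied to $TT^*$ and $\lambda(f)\lambda(f)^*$, shows that $R=md-o(d)$. This is the only property of $f$ used to obtain \eqref{E:count}. As $SS^*$ is a positive definite integer matrix, $D\ge s^{R-N}\det(SS^*)^{1/2}\ge s^{R-N}$. So \eqref{E:count} and Lemma \ref{L:spectral} give
\[h_{\Sigma,m_{X_f}}(X_f,\Gamma)\ge\nu(\{0\})\log(1/s)-2Cns-\pi s^2.\]
Since $\nu(\{0\})>0$, we conclude by letting $s\to0$.
\end{proof}

\end{document}
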